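\documentclass{amsart}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Tr}{Tr}
\keywords{Invariant theory, quivers, Cayley's $\Omega$--process}
\subjclass{Primary 13A50; Secondary 16G20}
\title{Semi--invariants of quivers by differentiation of determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A map between projective representations of a quiver becomes a block
matrix on each representation of dimension vector $\alpha$, and when
this matrix is square its determinant is a semi--invariant. Schofield
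and Van den Bergh proved that in characteristic $0$ these determinants
span all semi--invariants, for every quiver and every $\alpha$. We give
a short proof which uses only Cramer's rule and the rule for
differentiating a determinant. It assumes no theorem of invariant
theory and makes no reduction to multilinear functions or to other
quivers. Oriented cycles need no separate treatment.
\end{abstract}
\maketitle

\section{Notation and introduction}
\label{s:intro}

Throughout, $k$ is a field of characteristic $0$.

We fix a finite quiver $Q$, in which loops and oriented cycles are
allowed. Its set of vertices is $V$, its set of arrows is $A$, and the
arrow $a$ runs from $ia$ to $ta$. We also fix a dimension vector
$\alpha:V\rightarrow\mathbb{N}$. A point $p$ of the space $R(Q,\alpha)$
consists of an $\alpha(ia)$ by $\alpha(ta)$ matrix $p_a$ for each arrow
$a$. Acting on row vectors, these matrices form a representation $R_p$
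of $Q$. The group $\Gl(\alpha)=\prod_{v\in V}\Gl_{\alpha(v)}(k)$ acts by
\[
(g\cdot p)_a=g_{ia}\,p_a\,g_{ta}^{-1}.
\]
Let $S$ be the ring of polynomial functions on $R(Q,\alpha)$. We call
$f\in S$ a \emph{semi--invariant} if it transforms by a character of
$\Gl(\alpha)$, that is, if there are integers $\sigma(v)$ such that
\begin{equation}
\label{eq:weight}
f(g\cdot p)=\prod_{v\in V}(\det g_v)^{\sigma(v)}\,f(p)
\qquad\text{for all $g$ and $p$.}
\end{equation}

Examples come from the additive category $\add(Q)$, for which we follow
the notation of \cite{SV}. Its objects are the finite direct sums of
symbols $O(v)$, $v\in V$. A map
\[
\phi:X=\bigoplus_r O(v_r)\longrightarrow Y=\bigoplus_s O(w_s)
\]
is a matrix whose $(r,s)$ entry is a linear combination of paths from
$v_r$ to $w_s$. Paths and maps are composed from left to right, and
$e_v$ is the trivial path at $v$. Substituting $p_a$ for each arrow $a$,
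and the identity matrix of size $\alpha(v)$ for $e_v$, turns $\phi$ into
a block matrix $R_p(\phi)$. If this matrix is square we put
\[
P_{\phi,\alpha}(p)=\det R_p(\phi),
\]
the empty matrix having determinant $1$. Since
$R_{g\cdot p}(\phi)=\bigl(\bigoplus_r g_{v_r}\bigr)R_p(\phi)
\bigl(\bigoplus_s g_{w_s}\bigr)^{-1}$, the function $P_{\phi,\alpha}$ is
a semi--invariant. Such semi--invariants are called
\emph{determinantal}. Reordering the summands of $X$ or $Y$ affects only
the sign.

Our purpose is to reprove the main result of Schofield and Van den Bergh
\cite[Theorem 2.3]{SV}: every semi--invariant is a linear combination of
determinantal ones (Theorem \ref{t:main} below). Their proof reduces to
multilinear semi--invariants and lists these by Weyl's first fundamental
theorem for vectors and covectors \cite{Weyl}. It then expresses each
member of the list through determinants and traces, with the help of
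auxiliary quivers and an open orbit. Two other proofs were found
independently. Derksen and Weyman \cite{DW} treat quivers without
oriented cycles, by a series of reductions ending at the generalised
Kronecker quiver. Domokos and Zubkov \cite{DZ} treat all quivers, by a
reduction to bipartite ones and the theory of good filtrations. These
two proofs also work in positive characteristic; ours, like that of
\cite{SV}, does not.

We shall regard \eqref{eq:weight} as an identity in the entries of $g$,
clear its denominators, and differentiate until $g$ has disappeared.
This device is Cayley's $\Omega$--process \cite{Cayley}. Hilbert used it
in his finiteness theorem \cite{Hilbert}, and it gives a classical proof
of the first fundamental theorem for $\Sl_n$ acting on vectors
\cite[Chapter 2]{Dolgachev}, which is our model. The positivity of the
constant in \eqref{eq:constant} belongs to the same classical theory;
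see \cite[\S4.3]{Sturmfels} and \cite[\S7.2]{BFGOWW} for modern accounts
of the process. What we add is an algebra spanned by ``bordered
determinants''. It is large enough to contain the cleared identity, it
is stable under the process, and its elements free of $g$ are
combinations of determinantal semi--invariants. This lets the process
act directly on an arbitrary semi--invariant of an arbitrary quiver. The
whole proof is in Section \ref{s:proof} and uses none of the results
just quoted.

When $Q$ has no oriented cycles the theorem can be phrased, as in
\cite{SV,DW}, in terms of the functions $P_{T,\alpha}$ which Schofield
\cite{Schofield} attached to representations $T$.

\begin{corollary}
\label{c:perp}
If $Q$ has no oriented cycles, then every semi--invariant is a linear
combination of functions $P_{T,\alpha}$, where $T$ is finite dimensional
and $\Hom(T,R_p)=\Ext(T,R_p)=0$ for some $p\in R(Q,\alpha)$.
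\end{corollary}

Section \ref{s:rep} recalls the definition of $P_{T,\alpha}$ and makes
this deduction.

\section{Semi--invariants and bordered determinants}
\label{s:proof}

In this section $p$ is the generic point of $R(Q,\alpha)$, so that
$R_p(\phi)$ is a matrix over $S$. We abbreviate this matrix to $[\phi]$
and write $[\phi]_l$ for its $l$th row. For each vertex $v$ let
$x_v=(x^v_{jl})$ be an $\alpha(v)$ by $\alpha(v)$ matrix of new
indeterminates, and let $S[x]$ be the polynomial ring over $S$ in all of
them. Cayley's operator at $v$ is the $S$--linear operator
\[
\Omega_v=\det\bigl(\partial/\partial x^v_{jl}\bigr)_{j,l}
\]
on $S[x]$. If $\alpha(v)=0$ then $\det x_v=1$ and $\Omega_v$ is the
identity.

Let $Y$ be an object of $\add(Q)$. A \emph{loose row of type $(v,j)$}
for $Y$ is the $j$th row of a matrix $x_v[\theta]$, where
$\theta:O(v)\rightarrow Y$. Thus it has the form
\begin{equation}
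\label{eq:loose}
\sum_{l=1}^{\alpha(v)} x^v_{jl}\,[\theta]_l .
\end{equation}
A \emph{bordered determinant} is the determinant of a square matrix
which consists of $[\phi]$, for some map $\phi:X\rightarrow Y$, followed
by any number of loose rows for $Y$, of any types. We allow $X=0$. Let
$B\subseteq S[x]$ be the $k$--linear span of all bordered determinants.

Loose rows vanish at $x=0$, and a bordered determinant without loose
rows is some $P_{\phi,\alpha}$. So \emph{putting $x=0$ takes every
element of $B$ to a linear combination of determinantal
semi--invariants}.

\begin{lemma}
\label{l:algebra}
$B$ is a $k$--subalgebra of $S[x]$. It contains $\det x_v$ for each
vertex $v$, and the entries of $x_{ia}\,p_a\adj(x_{ta})$ for each arrow
$a$, where $\adj$ denotes the adjugate matrix.
\end{lemma}

\begin{proof}
The empty matrix gives $1\in B$. The product of two bordered
determinants, built on $\phi:X\rightarrow Y$ and
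$\phi':X'\rightarrow Y'$, is the determinant of a block diagonal matrix.
Up to the order of its rows, this matrix is $[\phi\oplus\phi']$ followed
by loose rows for $Y\oplus Y'$. Hence $B$ is a subalgebra.

The rows of $x_v=x_v[e_v]$ are loose rows for $O(v)$, so
$\det x_v\in B$. By Cramer's rule, the $(j,l)$ entry of
$x_{ia}\,p_a\adj(x_{ta})$ is the determinant of $x_{ta}$ with its $l$th
row replaced by the $j$th row of $x_{ia}[a]$. All rows of that matrix
are loose rows for $O(ta)$.
\end{proof}

The next lemma holds because $\Omega_v$ gathers $\alpha(v)$ loose rows
into one new block row of $[\phi]$.

\begin{lemma}
\label{l:omega}
$\Omega_v(B)\subseteq B$ for each vertex $v$.
\end{lemma}

\begin{proof}
Let $n=\alpha(v)$ and let $\Delta$ be a bordered determinant built on
$\phi:X\rightarrow Y$. The derivation $\partial/\partial x^v_{jl}$ takes
a loose row \eqref{eq:loose} of type $(v,j)$ to $[\theta]_l$. It kills
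loose rows of other types and rows free of $x$. A determinant is
differentiated one row at a time, so $\Omega_v\Delta$ is a sum with one
term for each way of choosing, for every $j=1,\dots,n$, a loose row of
type $(v,j)$ in $\Delta$. (If there is no such choice then
$\Omega_v\Delta=0$.)

Fix a choice, and let $\theta_1,\dots,\theta_n:O(v)\rightarrow Y$ be the
maps defining the chosen rows. Let $L$ be the determinant regarded as an
alternating multilinear function of these $n$ rows, the other rows being
kept fixed. For $I\subseteq\{1,\dots,n\}$ put
$\theta_I=\sum_{j\in I}\theta_j$. With $\pi$ running over the
permutations of $\{1,\dots,n\}$, the term belonging to our choice is
\begin{align*}
\sum_{\pi}\sgn(\pi)\,
L\bigl([\theta_1]_{\pi(1)},\dots,[\theta_n]_{\pi(n)}\bigr)
&=\sum_{\pi}L\bigl([\theta_{\pi(1)}]_1,\dots,[\theta_{\pi(n)}]_n\bigr)\\
&=\sum_{I}(-1)^{n-|I|}\,L\bigl([\theta_I]_1,\dots,[\theta_I]_n\bigr).
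\end{align*}
For the first equality, reorder the arguments of $L$ and replace $\pi$
by $\pi^{-1}$. The second is inclusion--exclusion: when the last sum is
expanded, a function $u$ from $\{1,\dots,n\}$ to itself contributes
$L([\theta_{u(1)}]_1,\dots,[\theta_{u(n)}]_n)$ with coefficient
$\sum_{I\supseteq\operatorname{im}u}(-1)^{n-|I|}$, which is $1$ if $u$
is onto and $0$ otherwise.

Finally, $L([\theta_I]_1,\dots,[\theta_I]_n)$ is, up to sign, the
bordered determinant formed from the map
$\binom{\phi}{\theta_I}:X\oplus O(v)\rightarrow Y$ and the loose rows
which were not chosen.
\end{proof}

\begin{theorem}[Schofield--Van den Bergh]
\label{t:main}
For every finite quiver $Q$ and every dimension vector $\alpha$, each
semi--invariant on $R(Q,\alpha)$ is a $k$--linear combination of
determinantal semi--invariants.
\end{theorem}

\begin{proof}
Let $f$ satisfy \eqref{eq:weight}. Choose $N\geq\deg f$ such that
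$N+\sigma(v)\geq0$ for all $v$, and put
\[
\delta=\prod_{v\in V}\det x_v,\qquad
h=\prod_{v\in V}(\det x_v)^{N+\sigma(v)}.
\]
As $k$ is infinite, \eqref{eq:weight} gives the identity
\begin{equation}
\label{eq:cleared}
hf=\delta^N f\bigl((x_{ia}\,p_a\,x_{ta}^{-1})_{a\in A}\bigr)
\end{equation}
in $S[x][\delta^{-1}]$. By Lemma \ref{l:algebra}, the algebra $B$
contains $\delta$ and the entries of the matrices
$\delta\,x_{ia}\,p_a\,x_{ta}^{-1}$. A monomial of degree $d\leq N$ in
$f$ contributes to the right side of \eqref{eq:cleared} a product of $d$
such entries and $\delta^{N-d}$. Therefore $hf\in B$.

Now apply the operator $h(\partial)=\prod_v\Omega_v^{N+\sigma(v)}$,
obtained from $h$ by replacing each indeterminate by the corresponding
partial derivative. In multi--index notation write $h=\sum_m h_mx^m$.
The $h_m$ are integers, not all zero. Since $h$ is homogeneous,
$\partial^m x^{m'}=0$ for any two distinct monomials $x^m$, $x^{m'}$ of
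$h$. As $f$ is free of $x$, we obtain
\begin{equation}
\label{eq:constant}
h(\partial)(hf)=cf,\qquad\text{where } c=\sum_m m!\,h_m^2
\text{ is a positive integer.}
\end{equation}
By Lemma \ref{l:omega}, $cf\in B$. Since $k$ has characteristic $0$, it
follows that $f\in B$. Putting $x=0$ leaves $f$ unchanged and expresses
it as a linear combination of determinantal semi--invariants.
\end{proof}

To see the proof at work on an oriented cycle, take one vertex, one loop
$a$, $\alpha=2$ and $f=\Tr p_a$. If $y$ and $z$ are the rows of $x$,
then \eqref{eq:cleared} with $N=1$ reads
\[
\det x\cdot\Tr p_a=\det\binom{yp_a}{z}+\det\binom{y}{zp_a}.
\]
The operator $\Omega$ takes the left side to $2\Tr p_a$, and each term
on the right to $\det(1+p_a)-\det p_a-\det 1$.

The proof starts from the maps $a$ and $e_v$, and after that it only
adds maps, stacks them and pads them with zeros. It therefore remains
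valid if no path of length greater than $1$ is admitted in the
definition of $B$. This gives the following sharper statement (compare
\cite[Theorem 4.1]{DZ}).

\begin{corollary}
In Theorem \ref{t:main} it suffices to use maps $\phi$ whose entries are
linear combinations of arrows and trivial paths.
\end{corollary}

\section{Reformulation in terms of representations}
\label{s:rep}

Here we deduce Corollary \ref{c:perp} from the theorem. The argument is
that of \cite{Schofield} and \cite[\S3]{SV}, and is included for the
reader's convenience. We assume that $Q$ has no oriented cycles, and $p$
again denotes a $k$--point of $R(Q,\alpha)$.

Representations of $Q$ are right modules over the path algebra $kQ$,
which is finite dimensional and hereditary. Every finite dimensional
projective module is a direct sum of modules $P_v=e_vkQ$. A path from
$v$ to $w$ acts by left multiplication as a map $P_w\rightarrow P_v$,
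and in this way $O(v)\mapsto P_v$ extends to a duality between $\add(Q)$
and the finite dimensional projectives. We write
$\hat\phi:\hat Y\rightarrow\hat X$ for the image of
$\phi:X\rightarrow Y$. Under the identifications
$\Hom(P_v,R_p)=k^{\alpha(v)}$, the map $\Hom(\hat\phi,R_p)$ has matrix
$R_p(\phi)$.

A finite dimensional representation $T$ has a projective resolution
\[
0\rightarrow\hat Y\xrightarrow{\ \hat\phi\ }\hat X\rightarrow
T\rightarrow0,
\]
and then $R_p(\phi)$ has kernel $\Hom(T,R_p)$ and cokernel
$\Ext(T,R_p)$. When this matrix is square, one defines
$P_{T,\alpha}=P_{\phi,\alpha}$. Another resolution gives the same
function up to a non--zero scalar \cite{Schofield}. By construction,
\begin{equation}
\label{eq:perp}
P_{T,\alpha}(p)\neq0\iff\Hom(T,R_p)=\Ext(T,R_p)=0.
\end{equation}

\begin{proof}[Proof of Corollary \ref{c:perp}]
By Theorem \ref{t:main} we need only consider a determinantal
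semi--invariant $P_{\phi,\alpha}$, with $\phi:X\rightarrow Y$, which is
non--zero at some point $p$. Let $T$ be the cokernel of $\hat\phi$. The
image of $\hat\phi$ is projective, so its kernel is a direct summand of
$\hat Y$. Hence there is an isomorphism $u:Y\rightarrow Y'\oplus Y''$
such that $\phi u=(\phi',0)$, where $\hat{\phi}'$ is injective with
cokernel $T$. The matrix $R_p(\phi u)$ is invertible and so has no zero
column. Thus $\alpha$ vanishes at the vertices occurring in $Y''$, and
\[
P_{\phi,\alpha}\,P_{u,\alpha}=P_{\phi',\alpha}=P_{T,\alpha}.
\]
Here $P_{u,\alpha}$ is a unit of $S$, that is, a non--zero scalar. So
$P_{\phi,\alpha}$ is a multiple of $P_{T,\alpha}$, and
$\Hom(T,R_p)=\Ext(T,R_p)=0$ by \eqref{eq:perp}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BFGOWW}
P.~B\"urgisser, C.~Franks, A.~Garg, R.~Oliveira, M.~Walter and
A.~Wigderson, {\em Towards a theory of non-commutative optimization:
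geodesic first and second order methods for moment maps and polytopes},
arXiv:1910.12375.

\bibitem{Cayley}
A.~Cayley, {\em On linear transformations}, Cambridge and Dublin Math.
J. {\bf 1} (1846), 104--122.

\bibitem{DW}
H.~Derksen and J.~Weyman, {\em Semi-invariants of quivers and saturation
for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. {\bf 13}
(2000), no.~3, 467--479.

\bibitem{Dolgachev}
I.~Dolgachev, {\em Lectures on invariant theory}, London Mathematical
Society Lecture Note Series, vol.~296, Cambridge University Press, 2003.

\bibitem{DZ}
M.~Domokos and A.~N. Zubkov, {\em Semi-invariants of quivers as
determinants}, Transform. Groups {\bf 6} (2001), no.~1, 9--24.

\bibitem{Hilbert}
D.~Hilbert, {\em Ueber die Theorie der algebraischen Formen}, Math. Ann.
{\bf 36} (1890), 473--534.

\bibitem{Schofield}
A.~Schofield, {\em Semi-invariants of quivers}, J. London Math. Soc. (2)
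{\bf 43} (1991), no.~3, 385--395.

\bibitem{SV}
A.~Schofield and M.~Van den Bergh, {\em Semi-invariants of quivers for
arbitrary dimension vectors}, Indag. Math. (N.S.) {\bf 12} (2001),
no.~1, 125--138; arXiv:math/9907174.

\bibitem{Sturmfels}
B.~Sturmfels, {\em Algorithms in invariant theory}, second ed.,
Springer, 2008.

\bibitem{Weyl}
H.~Weyl, {\em The classical groups}, Princeton University Press, 1946.

\end{thebibliography}

\end{document}
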